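\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Generic rank of sums of squares]{Generic rank and identifiability of sums of squares of high degree in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ and $M$ be the dimensions of the spaces of forms of degrees $d$ and $2d$ in $n+1$ variables. Suppose that $d$ is large and $d/C\le n\le 2^{\sqrt d}$, where $C$ is any fixed constant. We prove that for every $r\le N$ the sums of $r$ squares form a variety of dimension $\min\{M,rN-\binom r2\}$. In this range, this proves the conjectured formula for the generic $2$-rank and Fr\"oberg's conjecture in degree $2d$. It follows that a general sum of $r$ squares is $\mathrm O(r)$-identifiable for every subgeneric $r$, except possibly the largest one.
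\end{abstract}
\maketitle

\section{Introduction}

Let $S=\CC[x_0,\dots,x_n]$ and put $N=\dim S_d=\binom{n+d}{n}$ and $M=\dim S_{2d}=\binom{n+2d}{n}$. The \emph{$2$-rank} of $F\in S_{2d}$ is the least length $r$ of an expression $F=f_1^2+\dots+f_r^2$ with $f_i\in S_d$. The group $\mathrm O(r)$ acts on these expressions by linear substitutions of the $f_i$.

\begin{Definition}
Let $\Sq_{2d,n}\subset S_{2d}$ be the cone of squares. Its secant variety $\sigma_r(\Sq_{2d,n})$ is the closure of the set of sums of $r$ squares. The \emph{generic $2$-rank} is the first $r$ for which this is all of $S_{2d}$. Following \cite{OT}, $\sigma_r(\Sq_{2d,n})$ is \emph{generically $\mathrm O(r)$-identifiable} if the expressions of length $r$ of its general element form one orbit.
\end{Definition}

Counting parameters modulo $\mathrm O(r)$ predicts that the generic $2$-rank is
\begin{equation}\label{eq:re}
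r_e=\min\Big\{r\ \Big|\ rN-\binom r2\ge M\Big\},
\end{equation}
see \cite[Conjecture 1]{LSB} and \cite[Conjecture 1.2]{LORS}. By Terracini's Lemma, $\sigma_r(\Sq_{2d,n})$ has the dimension of $(f_1,\dots,f_r)_{2d}$ for general $f_i\in S_d$. So the dimension problem is Fr\"oberg's conjecture \cite{Fro} in degree $2d$, the first degree in which Koszul syzygies occur.

The generic $2$-rank is at most $2^n$, with equality for fixed $n$ and large $d$ \cite{FOS}. The classical cases of Fr\"oberg's conjecture give the dimension for $n\le2$ and for $r\le n+2$ \cite{Fro,An,St}. Extending \cite{FOST}, Ottaviani and Teixeira Turatti \cite{OT} obtained the dimension for $r\le 2n-(n+2)/d$ and identifiability for subgeneric $r\le n+1$, and checked many further cases by computer.

The general methods for neighbouring problems stop short of this one. Hochster and Laksov \cite{HL} treat degree $d+1$, and Boij, Dannetun and Lundqvist \cite{BDL} reach degree $2d-1$ when $n$ is large with respect to $d$. The bounds of \cite{Ne,BC} leave undecided the $r$ with $|r-M/N|<N$, which here include all subgeneric ranks. Dinh and H\`a \cite{DH} settle sums of $k$-th powers of ternary forms for $k\ge3$.

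Our main result is proved in Section \ref{sec:dim}.

\begin{Theorem}\label{thm:main}
For every $C\ge1$ there is $d_0$ with the following property. Let $d\ge d_0$ and
\begin{equation}\label{eq:range}
d/C\le n\le 2^{\sqrt d}.
\end{equation}
Then for every $r\le N$ and general $f_1,\dots,f_r\in S_d$,
\[
\dim\sigma_r(\Sq_{2d,n})=\dim(f_1,\dots,f_r)_{2d}=\min\Big\{M,\ rN-\binom r2\Big\}.
\]
In particular the generic $2$-rank is $r_e$.
\end{Theorem}

In Section \ref{sec:ident} we deduce the following.

\begin{Theorem}\label{thm:ident}
Under the same assumptions, $\sigma_r(\Sq_{2d,n})$ is generically $\mathrm O(r)$-identifiable for all $r\le r_e-2$.
\end{Theorem}

For example, if $n=d$ then $r_e=(27/16)^{d+o(d)}$. The earlier results give the upper bound $2^d$ for the generic rank, the dimension for $r$ up to about $2d$, and identifiability for $r\le d+1$.

\begin{Remark}
We do not prove the conjectures for all $(n,d)$: both bounds in \eqref{eq:range} are used, and $d_0$ is not explicit. Identifiability for $r=r_e-1$ also remains open.
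\end{Remark}

The proof has two parts. First we show that there are only Koszul syzygies if a fixed small fraction of the forms of degree $2d$ is left unused (Section \ref{sec:slack}). We use two degenerations (Section \ref{sec:deg}), which create extra syzygies that can be removed by a first order deformation. Then we remove the slack (Section \ref{sec:dim}). We make the forms singular along a linear space, and control their syzygies by applying the first part twice. What remains is a problem on the double linear space with many more parameters than equations. It is solved exactly by a dimension count in the spirit of \cite{HL,BDL}, based on an inequality for products of subspaces (Section \ref{sec:prod}).

\section{Products of subspaces}\label{sec:prod}

Let $R$ be a polynomial ring in $m$ variables. The \emph{density} of a subspace is its dimension divided by that of the ambient space.

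\begin{Lemma}\label{lem:product}
Let $a\ge0$, $b\ge1$, $t=a+b$, and let $X\subset R_a$, $Y\subset R_b$ and $XY\subset R_t$ have densities $\xi,\eta,\zeta$. Then
\[
\big(1-g(1-\xi)\big)\,\zeta\ \ge\ \xi\eta^2,\qquad\text{where } g=\frac{bm}{t(m+a)}.
\]
In particular $\zeta\ge\xi\eta^2$.
\end{Lemma}

\begin{proof}
The function $\dim XY$ is lower semicontinuous and $\mathrm{GL}_m$-invariant on a product of Grassmannians. So, as in \cite{BoC,Vi}, we may assume that $X$ and $Y$ are Borel-fixed. They are then spanned by monomials and stable under replacing a factor $x_{s+1}$ by $x_s$.

Place $t$ stars and $m-1$ bars independently and uniformly in $[0,1]$. A star with $s-1$ bars to its left represents $x_s$. Let $u$ be the product of the first $a$ stars, $v$ the product of the others, and $w=uv$. Each of $u,v,w$ is a uniformly distributed monomial of its degree. The events $u\in X$ and $v\in Y$ are preserved by moving a star to the left or a bar to the right. Harris' inequality \cite{Ha}, which says that increasing events in independent variables are positively correlated, gives $\Pr(u\in X,v\in Y)\ge\xi\eta$. Put $\phi(w)=\Pr(u\in X\mid w)$. By Cauchy--Schwarz,
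\[
(\xi\eta)^2\le\big(\mathbb E[\phi\,1_{w\in XY}]\big)^2\le\zeta\,\mathbb E\phi^2 .
\]
It therefore suffices to show that $\operatorname{Var}\phi\le(1-g)\xi(1-\xi)$.

On functions of exponent vectors consider the adjoint operators
\[
(Uf)(w)=\sum_s w_sf(w-e_s),\qquad (Df)(u)=\sum_s(u_s+1)f(u+e_s).
\]
Both send constants to constants, and $DU-UD=2k+m$ in degree $k$. By induction the eigenvalues of $DU$ in degree $k$ are among the numbers $(k-j+1)(k+j+m)$, $0\le j\le k$, and $j=0$ occurs only for the constants. So the averaging operator $U/(k+1)$ multiplies variances by at most $\frac{k(k+1+m)}{(k+1)(k+m)}$. We obtain $\phi$ from the indicator function of $X$ by applying these operators for $k=a,\dots,t-1$, and the product of the bounds is $\frac{a(t+m)}{t(a+m)}=1-g$.
\end{proof}

\begin{Lemma}\label{lem:tangent}
Let $X\times Y\to Z$ be bilinear. Let $\Lambda\subset Z^*$ be an irreducible locally closed set on which the form $(x,y)\mapsto\lambda(xy)$ has constant rank, and let $X',Y'$ be its kernels at some $\lambda\in\Lambda$. Then $\codim X'=\codim Y'$ and $\codim\Lambda\ge\dim X'Y'$.
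\end{Lemma}

\begin{proof}
The tangent space at $\lambda$ to the bilinear forms of that rank consists of the forms vanishing on $X'\times Y'$. Hence $T_\lambda\Lambda\subset(X'Y')^\perp$.
\end{proof}

\begin{Proposition}\label{prop:unbalanced}
Let $0<\eta<1$. Suppose that $\dim R_{a_i}\le\eta\dim R_{t-a_i}$ for all $i$ and $\sum_i\dim R_{a_i}\le(1-\eta)^2\dim R_t$. Then general forms $f_i\in R_{t-a_i}$ have no syzygy of degree $t$.
\end{Proposition}

\begin{proof}
Stratify $R_t^*$ by the ranks of the forms induced on the spaces $R_{a_i}\times R_{t-a_i}$. On a stratum $\Lambda$ let $k_i$ be the dimension of the kernel in $R_{a_i}$. The two lemmas give
\[
\codim\Lambda\ge(1-\eta)^2\,\frac{k_i}{\dim R_{a_i}}\,\dim R_t\quad\text{for every }i,
\]
hence $\codim\Lambda\ge\sum k_i$. For $\lambda\in\Lambda$, the equations $\lambda(f_iR_{a_i})=0$ impose $\sum(\dim R_{a_i}-k_i)$ conditions on the $f_i$. So for general $f_i$ their solutions $\lambda$ form a space of dimension at most $\dim R_t-\sum\dim R_{a_i}$.
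\end{proof}

\section{Two degenerations}\label{sec:deg}

From now on $C$ is fixed, \eqref{eq:range} holds and $d$ is large. The letter $c$ denotes positive constants depending only on $C$, and all estimates are uniform in $n$. Put $L=\lceil\log d\rceil$ and $r_*=M/N$. From
\[
r_*=\prod_{k=1}^d\Big(1+\frac n{d+k}\Big),\qquad \frac M{N^2}=\prod_{k=1}^d\Big(1-\frac{nd}{(d+k)(n+k)}\Big)
\]
and \eqref{eq:range} we get
\begin{equation}\label{eq:sizes}
e^{cd}\le r_*\le e^{-cd}\sqrt M,\qquad r_e\sim r_*,\qquad \log M=O(d^{3/2}).
\end{equation}

\begin{Definition}
Let $P$ be a polynomial ring, or a bigraded product $A\otimes B$ of two polynomial rings. A \emph{system} on $P$ consists of a degree $t$ and multiplier degrees $a_1,\dots,a_r$. Its \emph{load} is $\sum_i\dim P_{a_i}/\dim P_t$. Forms $f_i\in P_{t-a_i}$ define a map
\[
\Phi_f:\bigoplus_i P_{a_i}\to P_t,\qquad h\mapsto\sum_i h_if_i .
\]
An element of the kernel is \emph{Koszul} if $h_i=\sum_{i'}\varphi_{ii'}f_{i'}$ with $\varphi_{ii'}=-\varphi_{i'i}\in P_{a_i+a_{i'}-t}$. The system is \emph{exact} if for some $f$ the whole kernel is Koszul.

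It is \emph{$s$-exact} if the following stronger condition holds for general $f$. Take two lists $(y_k)$, $(z_l)$ of at most $s$ further general forms each, of any degrees $e$ with $|2e-t|\le L^3$. Then every relation $\sum h_if_i+\sum q_{kl}y_kz_l=0$ of degree $t$ has $q=0$ and $h$ Koszul. In the bigraded case the bound on $e$ concerns only the $A$-degrees.
\end{Definition}

These conditions are open in the forms. We use repeatedly the following standard fact, which also underlies the differential Horace method \cite{AH}: for linear maps $\Phi_0,\Phi_1$ and general $\eps$,
\begin{equation}\label{eq:deform}
\dim\ker(\Phi_0+\eps\Phi_1)\le\dim\{h\in\ker\Phi_0\mid\Phi_1h\in\im\Phi_0\}.
\end{equation}
Thus $f+\eps y$ has only Koszul syzygies if every syzygy $h$ of $f$ with $\Phi_yh\in\im\Phi_f$ is Koszul. Note that Koszul syzygies always satisfy $\Phi_yh\in\im\Phi_f$.

The first degeneration removes a tensor factor.

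\begin{Lemma}\label{lem:star}
Let $B$ have at least two variables. Consider a system on $A\otimes B$ of degree $(t,\tau)$ and load $\ell\le1$, with multiplier degrees $(a_i,b_i)$, $0\le b_i\le\tau$. Assume $\dim B_\tau\le e^{d^2}$ and $\dim A_{a_i}\le d^{-31}\dim A_t$ for all $i$. Call \emph{local} any system on $A$ of degree $t$ and load at most $\ell+d^{-14}$ given by a sublist of the $a_i$.
\begin{enumerate}
\item If $\Phi_f$ is generically injective for all local systems, it is so for the given system.
\item If $r\le s$, $|2a_i-t|\le L^3$ for all $i$, and all local systems are $2s$-exact, then the given system is $s$-exact.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the interpolation points of \cite{CY}. Let $B$ have $p$ variables and take general linear forms $H_0,H_1,\dots,H_{p+\tau-1}\in B_1$. For $I\subset\{1,\dots,p+\tau-1\}$ put $H_I=\prod_{k\in I}H_k$. Each such subset $J$ of size $\tau$ defines a point, also denoted by $J$, where the $H_k$ with $k\ge1$, $k\notin J$ vanish. The forms $H_J$ are a Lagrange basis of $B_\tau$ for these points. So an element of $B_\tau$ that vanishes at all $J\not\supset I$ is divisible by $H_I$.

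Choose independent uniform subsets $I_i$ of size $\tau-b_i$, and call $i$ \emph{present} at $J$ if $I_i\subset J$. This has probability $\dim B_{b_i}/\dim B_\tau$. The load on $A$ of the indices present at $J$ is thus a sum of independent variables in $[0,d^{-31}]$ with mean $\ell$. By Bernstein's inequality it exceeds $\ell+d^{-14}$ with probability at most $e^{-d^3/3}$. So we can fix the $I_i$ such that at every point the present indices form a local system. Take $f_i=g_iH_{I_i}$ with general $g_i\in A_{t-a_i}$.

In case (1), evaluating a syzygy $h$ at the points shows that each $H_{I_i}h_i$ vanishes at all of them. Hence $h=0$.

In case (2), take for the further forms general forms $y_k,z_l$ of $A$ times powers of $H_0$. Evaluate a relation at the points, apply the hypothesis and interpolate. We obtain $q=0$ and
\[
H_{I_i}h_i=\sum_{i'}\psi_{ii'}g_{i'},\qquad \psi_{ii'}=-\psi_{i'i}\in A_{a_i+a_{i'}-t}\otimes B_\tau,
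\]
where $\psi_{ii'}(J)=0$ unless $i$ and $i'$ are both present at $J$. In particular $H_{I_i}$ divides $\psi_{ii'}$.

Now deform $f_i$ in the direction $y_i'H_0^{\tau-b_i}$, with general $y'_i\in A_{t-a_i}$. By \eqref{eq:deform} we need only consider relations for which
\[
\sum_{i,i'}H_0^{\tau-b_i}\,(\psi_{ii'}/H_{I_i})\;y'_i\,g_{i'}
\]
lies in the ideal of the $f_i$ and the further products. Evaluate at $J$. The terms with $i'$ present lie in the ideal of the present forms. Apply $2s$-exactness, with the $y_k$ and $y'_i$ as first list, and the $z_l$ and the absent $g_{i'}$ as second list. It shows that $H_0^{\tau-b_i}\psi_{ii'}/H_{I_i}$ vanishes at all $J\not\supset I_{i'}$. Hence $\psi_{ii'}=H_{I_i}H_{I_{i'}}\varphi_{ii'}$, and $h_i=\sum\varphi_{ii'}f_{i'}$ is Koszul.
\end{proof}

The second degeneration is a Horace step along a linear space. Let $R=A\otimes B$, graded by total degree, and let $\bb$ be the ideal generated by $B_1$, with $\bb^k=R$ for $k\le0$. Fix a system $(t;a_1,\dots,a_r)$ on $R$.

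A \emph{state} is a list $(\tau;j_1,\dots,j_r)$ with $0\le j_i\le\tau$. It is \emph{exact} if, for some forms $f_i\in\bb^{\tau-j_i}$, every syzygy with $h_i\in\bb^{j_i}$ is Koszul with coefficients $\varphi_{ii'}\in\bb^{j_i+j_{i'}-\tau}$. Choose a set of indices, called \emph{active}. The \emph{next state} is obtained by adding $1$ to $\tau$ and to the active $j_i$. The \emph{slice} is the bigraded system of degree $(t-\tau,\tau)$ with multiplier degrees $(a_i-j_i,j_i)$, for the active $i$ with $j_i\le a_i$. For all $i$ put
\[
\delta_i^A=2(a_i-j_i)-(t-\tau),\qquad\delta_i^B=2j_i-\tau .
\]
Call two inactive indices \emph{critical} if $\delta^A_i+\delta^A_{i'}\ge-2$ and $\delta^B_i+\delta^B_{i'}\ge2$.

\begin{Lemma}\label{lem:horace}
A state is exact if the next state is exact and one of the following holds.
\begin{enumerate}
\item The slice is exact and there is no critical pair.
\item The slice is $r$-exact and $|\delta^A_i|\le L^3-2$ for all $i$.
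\end{enumerate}
In case (1), exactness holds for general forms of the next state.
\end{Lemma}

\begin{proof}
Take $f$ general for the next state, and let $h$ be a syzygy with $h_i\in\bb^{j_i}$. Modulo $\bb^{\tau+1}$ it gives a syzygy of the slice. After subtracting Koszul syzygies we may assume that $h_i\in\bb^{j_i+1}$ for all active $i$. Then $h$ is Koszul for the next state. Its coefficients $\varphi_{ii'}$ are allowed in the given state, except for their components of $B$-degree $j_i+j_{i'}-\tau-1$ when $i,i'$ are both inactive. We may assume that only these components occur. Their bidegree is
\[
\Big(\tfrac12(\delta^A_i+\delta^A_{i'})+1,\ \tfrac12(\delta^B_i+\delta^B_{i'})-1\Big),
\]
so they vanish unless the pair is critical. This proves (1).

For (2), deform each inactive $f_i$ by a general form $y_i$ of $B$-degree $\tau-j_i$. Let $z_i$ be the component of $f_i$ of $B$-degree $\tau+1-j_i$. If $\Phi_yh\in\im\Phi_f$, then $\sum\varphi_{ii'}y_iz_{i'}$ lies in the image of the slice. By $r$-exactness $\varphi=0$, and \eqref{eq:deform} concludes the proof.
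\end{proof}

We will iterate this step along a \emph{path}. This is a sequence of real numbers $(\gamma_\tau)_{\tau\ge\tau_0}$ with $\tau_0\ge1$ and $0\le\gamma_{\tau_0}<1$, whose increments lie in $[0,1]$ and are eventually equal to $1$. Give the $r_a$ indices with $a_i=a$ the phases $\omega_i=0,1/r_a,\dots,1-1/r_a$, and consider the states with $j_i=\lfloor\gamma_\tau+\omega_i\rfloor$. Eventually all $j_i>a_i$, and then the state is trivially exact. So the first state is exact if Lemma \ref{lem:horace} applies at every step until then.

Let $\ell_i=\dim R_{a_i}/\dim R_t$, and let $\pi_a(j)=\dim A_{a-j}\dim B_j/\dim R_a$ be the distribution of the $B$-degree of a monomial of degree $a$. The slice at $\tau$ has load
\begin{equation}\label{eq:load}
\sum_{i\text{ active}}\ell_i\,\frac{\pi_{a_i}(j_i)}{\pi_t(\tau)}.
\end{equation}
The number of active indices with $a_i=a$ and $j_i=j$ is $r_a$ times the length of $[\gamma_\tau,\gamma_{\tau+1}]\cap[j,j+1]$, up to $O(1)$. In our applications $A$ has at least $cd$ variables and the forms of a slice have $A$-degree between $d/2$ and $2d$. Then $\dim A_{a_i-j_i}\le e^{-cd}\dim A_{t-\tau}$, so each term of \eqref{eq:load} is at most $e^{-cd}$ and the rounding is negligible.

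If $A$ and $B$ have $m'$ and $p$ variables, then
\begin{equation}\label{eq:ratio}
\frac{\pi_a(j+1)}{\pi_a(j)}=\frac{(p+j)(a-j)}{(j+1)(m'+a-j-1)}.
\end{equation}

\begin{Lemma}\label{lem:concave}
For $0\le e\le t-a$, the sequence $\pi_a(j)/\pi_t(j+e)$, $0\le j\le a$, is log-concave.
\end{Lemma}

\begin{proof}
Put $e'=t-a-e$. By \eqref{eq:ratio} the quotient of consecutive terms is
\[
\Big(1+\frac{e(p-1)}{(j+1)(p+j+e)}\Big)\Big(1-\frac{e'(m'-1)}{(m'+a-j-1)(a-j+e')}\Big).
\]
Both factors are positive and non-increasing in $j$.
\end{proof}

\section{Syzygies below the threshold}\label{sec:slack}

Let $k\le L^{3/2}$. A system on a ring $R$ with $m$ variables has \emph{level $k$} if $r\le2r_*$ and
\begin{gather*}
(1-4kL^{10}/d)\,n\le m\le n+1,\qquad 2d-3kL^{10}\le t\le 2d,\\
|a_i-a_{i'}|\le k,\qquad |2a_i-t|\le 2kL .
\end{gather*}
The goal of this section is the following result.

\begin{Proposition}\label{prop:slack}
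Fix $\eps>0$. For large $d$, every system of level $1$ and load at most $1-\eps$ is $4r_*$-exact.
\end{Proposition}

For a system of level $k$ write $R=A\otimes B$, where $B$ has $p=\lceil2L^{10}m/t\rceil$ variables. Call it \emph{strongly exact} if it is exact for some forms in $\bb^{L^4}$.

Since $\log m=O(\sqrt d)$, changing a degree by a fixed power of $L$ changes dimensions by a factor $e^{o(d)}$. So does removing $O(L^{12}n/d)$ variables. In particular $\dim R_t=Me^{o(d)}$ and $\ell_i=e^{o(d)}/r_*$. Distances between monomials are $\ell^1$-distances of exponent vectors. A ball of radius $L^5$ contains $e^{o(d)}$ monomials.

\begin{Lemma}\label{lem:spare}
A strongly exact system of level $k$ is $4r_*$-exact.
\end{Lemma}

\begin{proof}
Split the variables of $A$ into two equal halves, discarding one if necessary. The Hilbert function of a polynomial ring is log-concave, so each half supports at least $\sqrt M e^{-o(d)}$ monomials of each degree $e$ with $|2e-t|\le L^3$. By \eqref{eq:sizes} we can choose greedily monomials $y_k$ in the first half and $z_l$ in the second, at mutual distances greater than $2L^3$. Their products $y_kz_l$ have degree at least $t-L^3$. So their monomial multiples of degree $t$ are all distinct and lie outside $\bb^{L^4}$. Now take the $f_i$ in $\bb^{L^4}$.
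\end{proof}

For very small load, sparse random forms suffice.

\begin{Lemma}\label{lem:base}
A system of level $k$ and load at most $d^{-13}$ is strongly exact.
\end{Lemma}

\begin{proof}
\emph{Step 1.} For each $i$ we construct a probability measure $\nu_i$ on the monomials $v\in\bb^{L^4}$ of degree $t-a_i$ with all exponents at most $L^2$, such that:
\begin{itemize}
\item[(a)] $v$ divides a given monomial of degree $t$ with probability at most $d^2\ell_i$;
\item[(b)] $v$ is divisible by $l\ge1$ given variables with probability at most $(3/4)^l$;
\item[(c)] each monomial has probability at most $e^{-cd}/r_*$.
\end{itemize}
Put $a=a_i$ and $e=t-a$. Let $U,W$ be random monomials with independent geometric exponents of means $a/m$ and $t/m$. Obtain $V$ from an independent copy of $W$ by keeping each exponent with probability $e/t$, and replacing it by $0$ otherwise. The identity of generating functions
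\[
\frac1{1+\frac am(1-z)}\Big(\frac at+\frac{e/t}{1+\frac tm(1-z)}\Big)=\frac1{1+\frac tm(1-z)}
\]
shows that $UV$ has the law of $W$. Given their degrees, $U$ and $W$ are uniform. So for $w$ of degree $t$,
\[
\Pr(\deg V=e,\ V\text{ divides }w)\,\frac{\Pr(\deg U=a)}{\dim R_a}\le\Pr(W=w)\le\frac1{\dim R_t}.
\]

Let $b=\lceil me/(m+t)\rceil$, so that $cd\le b\le2m/3$. The size of the support of $V$ is binomial with mean $me/(m+t)$. Given that it equals $b$, the variable $\deg V-b$ is negative binomial, and its mean exceeds $e-b\ge0$ by a number in $[0,1+t/m]$. These two laws and that of $\deg U$ have variance $O(d)$, and by Stirling's formula they give mass at least $c/\sqrt d$ to $b$, $e-b$ and $a$ respectively. Moreover $V$ has an exponent greater than $L^2$ with probability $O(de^{-cL^2})$. So with probability at least $c/d$ the monomial $V$ has degree $e$, support of size $b$ and exponents at most $L^2$. Let $\nu'$ be its law conditioned on this event.

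The measure $\nu'$ is invariant under permutations of the variables. It satisfies (a) with the bound $O(d^{3/2})\ell_i$ and (b) with the bound $(2/3)^l$. Given $v$ in its support, copy the $\lfloor b/2\rfloor$ smallest positive exponents of $v$ to unused variables. The result divides a monomial of degree $t$, which has $2^{\lfloor b/2\rfloor}$ permutations of $v$ as divisors. So (a) implies (c). Finally, the expected number of variables of $B$ in the support is $bp/m\ge cL^{10}$, and Chebyshev's inequality gives $\nu'(\bb^{L^4})=1-o(1)$. Let $\nu_i$ be $\nu'$ conditioned on $\bb^{L^4}$.

\emph{Step 2.} For each $i$ draw $d^5$ monomials, the \emph{samples of $i$}. Draw them one after another, each from $\nu_i$ conditioned to have distance greater than $6L^4$ from all earlier samples of all indices. By (c) the excluded mass is $o(1)$. So the joint law of any $l$ samples is at most $1.01^l$ times the product of the corresponding $\nu_i$.

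Let $u$ be a monomial of degree $a_i$. A sample is \emph{close} to $u$ if at most $L^2$ of its exponents exceed those of $u$. It then has distance at most $2L^4+L^3$ from $u$, so at most one sample is close to $u$. A sample $v$ of $i$ is \emph{blocked} for $u$ if $uv$ is divisible by a sample $w\ne v$ which is not close to $u$. We claim that with positive probability the following hold for all $i$.
\begin{itemize}
\item[(i)] No variable divides more than $0.8\,d^5$ samples of $i$.
\item[(ii)] For each $u$, at most $0.1\,d^5$ samples of $i$ are blocked.
\end{itemize}
By (b) and the Chernoff bound, (i) fails for a given index and variable with probability at most $e^{-cd^5}$. If (ii) fails for $i$ and $u$, choose a blocking sample $w$ for each blocked $v$. Either some $w$ is chosen $d^2$ times, or there are $d^2$ pairwise disjoint pairs $\{v,w\}$. By (b) and (a) respectively, these events have probability at most
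\[
2rd^5\big(2d^5(3/4)^{L^2}\big)^{d^2}\qquad\text{and}\qquad\Big(2d^{10}\cdot d^2\sum_{i'}\ell_{i'}\Big)^{d^2}.
\]
Both bounds are less than $e^{-d^2}$. There are $e^{O(d^{3/2})}$ cases, so the claim follows.

\emph{Step 3.} Let $f_i$ be the sum of the samples of $i$, let $h$ be a syzygy, and write $h_i[u]$ for the coefficient of $u$ in $h_i$.

Suppose that no sample divides $u$. If a sample is close to $u$, pick a variable in which its exponent exceeds that of $u$. By (i) and (ii), some unblocked sample $v$ of $i$ does not contain that variable. Then $v$ is the only sample dividing $uv$, and so $h_i[u]=0$.

Every other $u$ is uniquely of the form $wu'$, with $w$ a sample of some index $i'$. For all but $0.1\,d^5+1$ samples $v$ of $i$, we have $v\ne w$ and no third sample divides $vwu'$. For these,
\[
h_i[wu']+h_{i'}[vu']=0.
\]
Any two samples $w$ of $i'$ have such a $v$ in common, so $h_i[wu']$ depends only on $i,i',u'$. Take it as the coefficient of $u'$ in a form $\varphi_{ii'}$. Then $\varphi_{ii'}=-\varphi_{i'i}$, also for $i=i'$, and $h_i=\sum\varphi_{ii'}f_{i'}$.
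\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slack}]
We may take $\eps<1/4$ and load at most $1-2\eps$. We find $c_1>0$ with the following property, for $d^{-13}\le\ell\le1-2\eps$ and $k+1\le L^{3/2}$.
\begin{quote}
If all systems of level $k+1$ and load at most $(1-c_1)\ell$ are strongly exact, then so are all systems of level $k$ and load at most $\ell$.
\end{quote}
After $O(L)$ applications we reach Lemma \ref{lem:base}, and Lemma \ref{lem:spare} finishes the proof.

Take a system of level $k$ and load at most $\ell$. Define $\mu,\sigma,\chi>0$ by
\[
\mu=\frac{pt}{2m}=L^{10}+O(1),\qquad\sigma^2=\mu\Big(1+\frac t{2m}\Big),\qquad\chi^2\sigma^2=2\mu\Big(1+\frac tm\Big).
\]
Then $\sigma\asymp L^5$, $p\ge c\mu$ and $\sqrt2\le\chi\le2-c$. For $j=\mu+O(\sigma)$, the logarithm of \eqref{eq:ratio} with $a=a_i$ is $-(j-\mu)/\sigma^2+o(1/\sigma)$. As $\pi_{a_i}$ is log-concave, it is asymptotic in this range to the normal density with mean $\mu$ and variance $\sigma^2$. The same holds for $\pi_t$, with mean $2\mu$ and variance $\chi^2\sigma^2$. Thus, for bounded $\beta,\beta'$,
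\begin{equation}\label{eq:gauss}
\frac{\pi_{a_i}(j)}{\pi_t(\tau)}\sim\chi\, e^{(\beta^2-\beta'^2)/2}\qquad\text{if }\ \tau=2\mu+\beta\chi\sigma,\quad j=\mu+\beta'\sigma .
\end{equation}

Fix $K$ with $e^{-\eps K^2}\le1/4$. Let $\gamma$ be the continuous piecewise linear function with $\gamma(2\mu)=\mu$ and slope
\[
\begin{cases}
\frac14+\frac1{2\chi}&\text{for }|\tau-2\mu|<L^4,\\
(1+\eps)/\chi&\text{for }L^4<|\tau-2\mu|<K\chi\sigma,\\
1&\text{for }|\tau-2\mu|>K\chi\sigma.
\end{cases}
\]
All slopes lie in $[\frac12+c,1]$. Let $\tau_0$ be the last integer with $\gamma(\tau_0)\le0$, and use the path $\gamma_\tau=\max\{\gamma(\tau),0\}$. Along it $\tau-j_i=\mu+O(\sigma)$. In particular $\tau_0\ge L^4$, so it suffices to prove that the first state $(\tau_0;0,\dots,0)$ is exact.

We first bound the loads. For $|\beta|\le K$ we have $\beta'=(1+\eps)\beta+o(1)$, so the quotient in \eqref{eq:gauss} is at most $\chi+o(1)$. Near $|\beta|=K$ it is at most $\frac12+o(1)$, and the right side of \eqref{eq:gauss} decreases by a fixed factor as $|\beta|$ goes from $K$ to $K+1$. On each of the two outer pieces $\tau-j_i$ is constant while $i$ is active. By Lemma \ref{lem:concave} the quotient is therefore less than $1$ on both pieces. Now \eqref{eq:load} shows that every slice has load at most $(1+\eps+o(1))\ell\le1-\eps$. The slices with $|\tau-2\mu|<L^4-1$ have load at most $(\frac{\chi+2}4+o(1))\ell$.

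It remains to apply Lemma \ref{lem:horace}. There are three cases.

(A) All $\delta_i^A\le-L$. There is no critical pair. The $A$-degree of each form exceeds that of its multipliers by at least $L$. So Proposition \ref{prop:unbalanced} applies to the local systems with $\eta=e^{-cL}$. By Lemma \ref{lem:star}(1) the slice has no syzygies.

(B) All $\delta_i^B\le-L$. Here $\tau\le2\mu$ and $\dim B_{j_i}\le e^{-c\mu}\dim B_\tau$. Since $p\ge c\mu$, the argument of (A) applies with $A$ and $B$ exchanged.

(C) Otherwise $|2\gamma_\tau-\tau|\le L^3$. The function $2\gamma(\tau)-\tau$ vanishes at $2\mu$ and has slope at least $2c$, so $|\tau-2\mu|<L^4-1$. The $j_i$ differ by at most $1$. Hence the $a_i-j_i$ differ by at most $k+1$, and
\[
-L-2(k+1)\le\delta^A_i\le2kL+L+2 .
\]
So the local systems have level $k+1$. Their load is at most
\[
\Big(\frac{\chi+2}4+o(1)\Big)\ell+d^{-14}\le(1-c_1)\ell
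\]
for a suitable $c_1>0$. By hypothesis and Lemma \ref{lem:spare} they are $4r_*$-exact. By Lemma \ref{lem:star}(2) the slice is $2r_*$-exact, and Lemma \ref{lem:horace}(2) applies.
\end{proof}

\section{Dimension of the secant varieties}\label{sec:dim}

Suppose that Theorem \ref{thm:main} fails along a sequence of pairs $(n,d)$ with $d\to\infty$. In this section $S=A\otimes B$, where $B$ has $p=\lceil\mu_0n/d\rceil$ variables and $\mu_0\ge2C$ is a large constant. Passing to a subsequence, we may assume $d/n\to\alpha\in[0,C]$ and $pd/n\to\mu\in[\mu_0,\mu_0+C]$.

By \eqref{eq:ratio}, $\pi_d$ and $\pi_{2d}$ converge to probability distributions $(v_j)$ and $(w_\tau)$ with
\begin{equation}\label{eq:limit}
\frac{v_{j+1}}{v_j}=1-\frac{1-\frac{\mu-\alpha}{j+1}}{1+\alpha},\qquad
\frac{w_{\tau+1}}{w_\tau}=1-\frac{1-\frac{2(\mu-\alpha)}{\tau+1}}{1+2\alpha}.
\end{equation}
For $\alpha=0$ they are Poisson, with means $\mu$ and $2\mu$. For $\alpha>0$ the integer $p$ is eventually constant, and their generating functions are $(1+\alpha(1-z))^{-p}$ and $(1+2\alpha(1-z))^{-p}$. In both cases $w=v*\nu$ for a distribution $\nu$ with $\nu_e>0$ for all $e\ge0$; for $\alpha>0$ use the identity in the proof of Lemma \ref{lem:base}. Also $w_0/v_0\le e^{-\mu/(1+2C)}$.

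Put $g_0=1/(4+4C)$ and $\theta=(w_0+w_1)/v_0$. We take $\mu_0$ so large that
\begin{equation}\label{eq:mu}
w_0+w_1+w_2<v_0/4,\qquad (1+C)/\mu_0<g_0/4 .
\end{equation}

\begin{Proposition}\label{prop:double}
There is $\eps_0>0$ with the following property. Let $|\theta'-\theta|\le\eps_0$ and $0<\rho\le1$ satisfy $\rho(1-\theta'v_0)<1-\theta v_0$, and let $r\sim\rho r_*$. For large $d$ there is a set $Q$ of indices, with $|Q|\sim\theta'r$, such that for general $f_1,\dots,f_r\in(\bb^2)_d$ every syzygy of degree $2d$ with $h_i\in\bb$ for all $i\in Q$ is Koszul.
\end{Proposition}

\begin{proof}
Let $F$ be the piecewise linear function with $F(j)=\sum_{l<j}v_l$ at the integers, and let $G(\tau)=\sum_{l<\tau}w_l$. Define $\Gamma$ on $[0,1)$ by $\Gamma(F(x))=F(x+1)$ for $x\ge0$. Its slopes $v_{j+1}/v_j$ decrease, so it is concave. Jensen's inequality gives (compare \cite{LT})
\[
G(\tau+1)=\sum_e\nu_eF(\tau+1-e)<\sum_e\nu_e\Gamma(F(\tau-e))\le\Gamma(G(\tau)),
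\]
where the terms with $e>\tau$ make the first inequality strict. Hence the sequence $F^{-1}(G(\tau))$, $\tau\ge2$, has increments less than $1$. Its first term is $\theta$ and its second is less than $1/4$.

By \eqref{eq:limit} and $4\alpha(1+\alpha)<(1+2\alpha)^2$, we have $1-G(\tau)=o(v_{\lceil\tau/2\rceil})$. So we can fix $T_0\ge2\mu$ such that
\begin{equation}\label{eq:T0}
\tau\ge T_0,\quad 1-F(x)\le2(1-G(\tau))\quad\Longrightarrow\quad\lfloor x\rfloor\ge\tau/2 .
\end{equation}
Choose $\kappa$ slightly larger than $(1-\theta'v_0)/(1-\theta v_0)$, with $\rho\kappa<1$. Put $\gamma_2=\theta'$ and define $\gamma_{\tau+1}$ by
\[
F(\gamma_{\tau+1})=F(\gamma_\tau)+\kappa w_\tau,
\]
until the first $\tau=T$ with $F(\gamma_\tau+1)\le F(\gamma_\tau)+\kappa w_\tau$. From $T$ on, use increments $1$. If $\eps_0$ is small we can take $\kappa$ close to $1$. By continuity we then have $\kappa\le2$, $\gamma_3<1$ and $T\ge T_0$. For $\tau\le T$,
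\[
1-F(\gamma_\tau)=\kappa(1-G(\tau))-\big(\kappa(1-\theta v_0)-(1-\theta'v_0)\big),
\]
and the subtracted constant is positive. So $T$ is finite, and $\lfloor\gamma_T\rfloor\ge T/2\ge\mu$ by \eqref{eq:T0}.

Use this path for the system with $t=2d$ and all $a_i=d$. For $\tau\le T$ the load \eqref{eq:load} tends to $\rho(F(\gamma_{\tau+1})-F(\gamma_\tau))/w_\tau\le\rho\kappa$. For $\tau\ge T$ all indices are active. By \eqref{eq:limit} we have $v_{j+1}/v_j<w_{T+1}/w_T$ for $j\ge T/2$. So for large $d$ each term of \eqref{eq:load} decreases from $T$ to $T+1$, and by Lemma \ref{lem:concave} it keeps decreasing. Thus all slices have load bounded away from $1$.

Along the path $0\le\tau-j_i\le T$ and $\delta_i^A=\tau-2j_i$. If all $\delta_i^A\le-L$, we argue as in case (A) above. Otherwise all $|\delta^A_i|\le L+2$ and $\tau\le2L$, so the local systems have level $1$. The slice is then $2r_*$-exact, by Proposition \ref{prop:slack} and Lemma \ref{lem:star}(2). So Lemma \ref{lem:horace} applies at every step.

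Let $Q$ be the set of indices with $j_i=1$ in the first state. That state has no critical pair, so it is exact for forms of the state $\tau=3$. These lie in $\bb^2$, because $\gamma_3<1$ gives $j_i\le1$ there.
\end{proof}

\begin{Lemma}\label{lem:fill}
For every $\delta>0$ there is $\eta>0$ such that the following holds for large $d$. If $E\subset(\bb^2)_{2d}$ has codimension at most $\eta M$, then $E+\sum f_iS_d=(\bb^2)_{2d}$ for $\lfloor\delta r_*\rfloor$ general forms $f_i\in(\bb^2)_d$.
\end{Lemma}

\begin{proof}
Add the forms one at a time, enlarging $E$. Let $f:S_d\to(\bb^2)_{2d}/E$ have rank $k$ and kernel $X$. Since $f$ is general, \eqref{eq:deform} gives $X\cdot(\bb^2)_d\subset E+fS_d$. If $k=0$, we are done.

Otherwise write $k=\binom{y+d}d$ with $0\le y\le n$ real. Macaulay's theorem, in the form \cite[Theorem 5.10]{El}, says that a standard graded algebra of dimension $\binom{y+j}j$ in degree $j$ has dimension at most $\binom{y+j+1}{j+1}$ in degree $j+1$. Apply it to $S/(X)$. As $\bb^2$ has at most $p^2$ quadratic generators, the codimension of $E+fS_d$ is at most
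\[
p^2\binom{y+2d-2}{2d-2}=\frac{p^2\dim S_{2d-2}}{N}\;k\prod_{j=d+1}^{2d-2}\frac{y+j}{n+j}.
\]
Here $p^2\dim S_{2d-2}=O(M)$. If $y<n/2$, the product is at most $e^{-cd}$. If $y\ge n/2$, then $\log\frac{n+j}{y+j}\asymp\frac{n-y}n$ for all $j\le2d$, and comparison with $k/N=\prod_{j=1}^d\frac{y+j}{n+j}$ bounds the product by $(k/N)^c$. So the new codimension is $O\big(r_*k\,((k/N)^c+e^{-cd})\big)$.

Each step lowers the codimension by its rank $k$. The number of steps with $2^{-l-1}<k/N\le2^{-l}$ is therefore at most
\[
\min\big\{2^{l+1}\eta r_*,\ 1+O\big(r_*(2^{-cl}+e^{-cd})\big)\big\}.
\]
By \eqref{eq:sizes}, the sum over $0\le l\le\log_2N$ is less than $\delta r_*/2$ for small $\eta$ and large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat $r=r_e-1$ and $r=r_e$. Indeed, having only Koszul syzygies passes to fewer forms, and generating $S_{2d}$ passes to more forms. Then $r\sim r_*$. Put
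\[
Y=A_d\oplus A_{d-1}^{\,p}=(S/\bb^2)_d,\qquad Z=A_{2d}\oplus A_{2d-1}^{\,p}=(S/\bb^2)_{2d},
\]
and $q=\dim Z/\dim A_d\sim\theta r_*$. Fix $0<\eps\le\min\{\eps_0,g_0/12\}$ and take general $f_1,\dots,f_r\in(\bb^2)_d$.

\emph{Step 1: the syzygies of $f$.} Let $\mathcal K$ be the space of syzygies of degree $2d$ modulo the Koszul ones. Reduction modulo $\bb$ gives a map $\mathcal K\to A_d^r$, $h\mapsto\bar h$. Proposition \ref{prop:double}, with $\rho=1$ and $\theta'=(1+\eps)\theta$, gives a set $Q^+$ such that
\begin{equation}\label{eq:plus}
\mathcal K\to A_d^{Q^+}\text{ is injective},\qquad|Q^+|\le(1+g_0/4)\,q .
\end{equation}

Next let $\theta'=(1-\eps)\theta$ and $\rho_0=(1-\theta v_0)/(1-\theta'v_0)$, so that $1-\eps<\rho_0<1$. Apply the proposition to the first $\lfloor\rho r\rfloor$ forms, with $\rho$ slightly less than $\rho_0$, and call the resulting set $Q^-$. With multipliers in $\bb$ for $i\in Q^-$, these forms span a space of dimension $(\rho(1-\theta'v_0)+o(1))M$. On the other hand $\dim(\bb^2)_{2d}\sim(1-\theta v_0)M$. If $\rho$ is close enough to $\rho_0$, Lemma \ref{lem:fill} with $\delta=1-\rho_0$ shows that the remaining forms fill the difference. Thus
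\[
(\bb^2)_{2d}=\sum_{i\in Q^-}f_i\bb_d+\sum_{i\notin Q^-}f_iS_d .
\]
It follows that
\begin{equation}\label{eq:minus}
\mathcal K\to A_d^{Q^-}\text{ is surjective},\qquad|Q^-|\ge(1-g_0/4)\,q,
\end{equation}
and that $\dim\mathcal K=rN-\binom r2-(M-\dim Z)$.

\emph{Step 2: reduction to $Z$.} By \eqref{eq:deform} it suffices to find $y\in Y^r$ such that the map $\mathcal K\to Z$, $h\mapsto\sum h_iy_i \bmod\bb^2$, has maximal rank. Multiply the $A_d$-components of the $y_i$ by a scalar, divide the $A_{2d}$-component of the map by it, and let the scalar tend to $0$. The limit is
\[
\Psi_y:\mathcal K\to Z,\qquad h\mapsto\sum_i\bar h_iy_i,
\]
so it suffices to show that $\Psi_y$ has maximal rank for general $y$.

\emph{Step 3: the dimension count.} Stratify $Z^*$ by the rank of the induced form on $A_d\times Y$. Let $\lambda$ lie in a stratum $\Lambda$, with kernels $X'\subset A_d$ and $Y'\subset Y$, and let $\xi$ be the density of $X'$. We claim that
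\begin{equation}\label{eq:expand}
\codim\Lambda\ \ge\ \dim X'Y'\ \ge\ \xi\Big(1+\frac{g_0}2(1-\xi)\Big)\dim Z .
\end{equation}
The first inequality is Lemma \ref{lem:tangent}. For the second, rescale the summands $Y_0,\dots,Y_p$ of $Y$ and $Z_0,\dots,Z_p$ of $Z$, and pass to a limit. We may then assume that $Y'=\bigoplus Y'_s$. Let $1-\eta_s$ be the density of $Y_s'$. We have $\codim Y'=(1-\xi)\dim A_d$ and $\dim Z_s/\dim Y_s\le\dim A_{2d-1}/\dim A_{d-1}$. Hence
\[
\sum_s\frac{\dim Z_s}{\dim Z}\,\eta_s\le(1-\xi)\frac{\dim A_d}{p\dim A_{d-1}}\le\frac{g_0}4(1-\xi),
\]
by \eqref{eq:mu}, since the middle quotient tends to $(1+\alpha)/\mu$. For each summand the constant $g$ of Lemma \ref{lem:product} tends to $1/(2+2\alpha)>g_0$. Average that lemma over the summands, using $(1-\eta_s)^2\ge1-2\eta_s$. With $u=g_0(1-\xi)$, we find that $X'Y'$ has density at least $\xi(1-u/2)/(1-u)\ge\xi(1+u/2)$. This proves \eqref{eq:expand}.

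The equation $\lambda\circ\Psi_y=0$ imposes on $y$ as many conditions as the rank of $\mathcal K\to(A_d/X')^r$. Call this rank $e(\lambda)$. If $\xi\le1/2$, then \eqref{eq:plus} and \eqref{eq:expand} give
\[
e(\lambda)\ge\dim\mathcal K-|Q^+|\dim X'\ge\dim\mathcal K-\codim\Lambda .
\]
If $\xi\ge1/2$, then \eqref{eq:expand} and \eqref{eq:minus} give
\[
\dim\Lambda\le(1-\xi)\Big(1-\frac{g_0\xi}2\Big)\dim Z\le|Q^-|\codim X'\le e(\lambda).
\]
In both cases $\dim\Lambda-e(\lambda)\le\max\{0,\dim Z-\dim\mathcal K\}$. So this number bounds the dimension of the cokernel of $\Psi_y$ for general $y$, and $\Psi_y$ has maximal rank. The theorem therefore holds for all large terms of our sequence, a contradiction.
\end{proof}

\section{Identifiability}\label{sec:ident}

As in \cite{CM}, uniqueness in rank $r$ follows from the dimension in rank $r+1$. For squares the deduction is direct.

\begin{proof}[Proof of Theorem \ref{thm:ident}]
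Let $f_1,\dots,f_{r+1}\in S_d$ be general. Since $r+1<r_e$, Theorem \ref{thm:main} says that all their syzygies of degree $2d$ are Koszul. The form $F=\sum_{i\le r}f_i^2$ is a smooth point of $\sigma_r(\Sq_{2d,n})$, with tangent space $(f_1,\dots,f_r)_{2d}$.

Let $F=\sum_{i\le r}g_i^2$ be any expression. Differentiating in $g_i$ shows that $g_iS_d$ lies in the tangent space. In particular $g_if_{r+1}\in(f_1,\dots,f_r)$. This syzygy is Koszul, so $g_i\in\langle f_1,\dots,f_r\rangle$. Write $g=Pf$, with $f=(f_1,\dots,f_r)^{\mathsf T}$ and $P$ a square matrix. Then $(P^{\mathsf T}P-1)f$ is a syzygy of $f$. It is Koszul, so the symmetric matrix $P^{\mathsf T}P-1$ is also skew-symmetric. Hence $P\in\mathrm O(r)$.
\end{proof}

\end{document}
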